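\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}

\title{Counting nilpotent semigroups of degree 3 cell by cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup $S$ is \emph{nilpotent of degree $3$} when $S^3$ has one
element and $S^2$ has more than one. Distler and Mitchell used power
group enumeration to count such semigroups of order $n$ up to
isomorphism, up to isomorphism or anti-isomorphism, and in the
commutative case.

We give a short common proof of their three formulae. It computes no
cycle index and imposes no surjectivity condition on multiplication
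tables. Apart from the orbit-counting lemma, it rests on the time a
single cell of a table takes to return to its place.
\end{abstract}
\maketitle

\section{Introduction}

Counting finite structures up to isomorphism usually means counting
the orbits of a group on a set of tables. Davis~\cite{Dav53} did this
for relations, Harrison~\cite{Har66} for universal algebras, and
Harary and Palmer~\cite{HP66b} for self-converse digraphs. A general
tool for such problems is the power group enumeration theorem of de
Bruijn~\cite{Bru59} and Harary and Palmer~\cite{HP66a}.

For semigroups, associativity stands in the way of this approach, but
it holds automatically in the following class. Write $S^i$ for the set
of products of $i$ elements of a semigroup $S$. We call $S$
\emph{nilpotent of degree $3$} if $|S^3|=1<|S^2|$. The \emph{dual} of
$S$ is obtained by reversing its multiplication. A semigroup
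isomorphic to the dual of $S$ is \emph{anti-isomorphic} to $S$, and
$S$ is \emph{self-dual} if it is anti-isomorphic to itself.

Almost all finite semigroups are believed to be nilpotent of degree
$3$. This goes back to Kleitman, Rothschild, and Spencer~\cite{KRS76};
see~\cite{DFM24} for the status of their argument. The number of such
multiplications on a fixed set was found by J\"urgensen, Migliorini,
and Sz\'ep~\cite{JMS91}. The formulae for the numbers of isomorphism
types, which are our subject, are due to Distler and
Mitchell~\cite{DM12}. Their proof computes the cycle indices of three
permutation groups, substitutes these into the power group enumeration
theorem, and then discards the orbits of tables that omit a non-zero
value. More recently Dolinka, FitzGerald, and Mitchell~\cite{DFM24}
encoded the semigroups as partial partitions. They obtained a
different exact expression, a sum over partial partitions of sets of
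cycles, together with bounds that are easier to evaluate.

Like both of these papers, we count orbits. Two changes shorten the
argument of~\cite{DM12}. First, we fix the number of generators and
only bound the order. Every table then represents one of the
semigroups being counted, so no orbit has to be discarded. Second, we
write the number of tables fixed by a symmetry as a product of
weights, one for each cell, depending only on the period of that cell.
The longest part of the original proof lists the cycles on pairs and
determines how they merge, split, or collapse when pairs are reversed
or made unordered. Here it is replaced by one observation: in each row
of a table, at most one cell returns early.

Section~\ref{sec_results} contains the formulae. In
Section~\ref{sec_constr} we pass from semigroups to tables, and in
Section~\ref{sec_cells} we introduce the weights and find the periods.
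The theorems are proved in Section~\ref{sec_proof}. We assume only the
orbit-counting lemma and the number of permutations of a given cycle
type.

\section{Formulae for nilpotent semigroups of degree $3$}
\label{sec_results}

For a partition $j\vdash s$ with $j_i$ parts equal to $i$, put
\[
z_j=\prod_{i\geq 1} j_i!\,i^{j_i}
\qquad\text{and}\qquad
f_j(t)=1+\sum_{d\mid t}d\,j_d .
\]
The empty partition of $0$ is allowed. Throughout, $p$ and $q$ are
integers with $1\leq q<p$, and for $n\in\N$ we set
\[
a(n)=\left\lfloor n+1/2-\sqrt{n-3/4}\,\right\rfloor,
\qquad
c(n)=\left\lfloor n+3/2-\sqrt{2n+1/4}\,\right\rfloor .
\]
Both numbers are less than $n$ when $n\geq 2$, and both equal $1$ when
$n=1$. The three theorems and the corollary that follow are Theorems
2.2, 2.3, 2.5 and Corollary 2.4 of~\cite{DM12}.

\subsection{Up to isomorphism}

\begin{theorem}\label{thm_iso}
Let
\begin{equation}\label{eq_N}
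N(p,q)=\sum_{j\vdash q-1}\ \sum_{k\vdash p-q}\frac{1}{z_jz_k}
\prod_{a,b=1}^{p-q} f_j(\lcm(a,b))^{k_ak_b\gcd(a,b)}.
\end{equation}
For every $n\in\N$, the nilpotent semigroups of degree $3$ and order
$n$ fall into
\[
\sum_{m=2}^{a(n)}\bigl(N(n,m)-N(n-1,m-1)\bigr)
\]
isomorphism classes.
\end{theorem}

\subsection{Up to isomorphism or anti-isomorphism}

\begin{theorem}\label{thm_equi}
Let $L(p,q)=\bigl(N(p,q)+D(p,q)\bigr)/2$, where
\begin{equation}\label{eq_D}
D(p,q)=\sum_{j\vdash q-1}\ \sum_{k\vdash p-q}\frac{1}{z_jz_k}
\prod_{a=1}^{p-q}\left(Q_a^{k_a}P_{a,a}^{k_a^2-k_a}
\prod_{b=1}^{a-1}P_{a,b}^{2k_ak_b}\right),
\end{equation}
with $P_{a,b}=f_j(\lcm(2,a,b))^{ab/\lcm(2,a,b)}$ and
\[
Q_a=\begin{cases}
f_j(a)f_j(2a)^{(a-1)/2}&\text{if $a$ is odd,}\\
f_j(a/2)^2f_j(a)^{a-1}&\text{if }a\equiv 2\pmod 4,\\
f_j(a)^a&\text{if }a\equiv 0\pmod 4.
\end{cases}
\]
For every $n\in\N$, the nilpotent semigroups of degree $3$ and order
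$n$ fall into
\[
\sum_{m=2}^{a(n)}\bigl(L(n,m)-L(n-1,m-1)\bigr)
\]
classes under isomorphism or anti-isomorphism.
\end{theorem}

Each of these classes consists of one self-dual isomorphism class or
of two that are not self-dual. Since $2L-N=D$, the two theorems have
the following consequence.

\begin{corollary}\label{cor_dual}
The self-dual nilpotent semigroups of degree $3$ and order $n$ fall
into $\sum_{m=2}^{a(n)}\bigl(D(n,m)-D(n-1,m-1)\bigr)$ isomorphism
classes.
\end{corollary}

\subsection{Commutative semigroups}

\begin{theorem}\label{thm_comm}
Let
\begin{equation}\label{eq_K}
K(p,q)=\sum_{j\vdash q-1}\ \sum_{k\vdash p-q}\frac{1}{z_jz_k}
\prod_{a=1}^{p-q}\left(R_a^{k_a}f_j(a)^{a(k_a^2-k_a)/2}
\prod_{b=1}^{a-1}f_j(\lcm(a,b))^{k_ak_b\gcd(a,b)}\right),
\end{equation}
where $R_a=f_j(a)^{(a+1)/2}$ for odd $a$ and
$R_a=f_j(a/2)f_j(a)^{a/2}$ for even $a$. For every $n\in\N$, the
commutative nilpotent semigroups of degree $3$ and order $n$ fall into
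\[
\sum_{m=2}^{c(n)}\bigl(K(n,m)-K(n-1,m-1)\bigr)
\]
isomorphism classes.
\end{theorem}

We have corrected two misprints in the January 2012 preprint
of~\cite{DM12}. Its Theorem 2.2 has $N(n,n)$ for $N(n,m)$. Its
Theorem 2.5 omits the factor $f_j(a)^{a(k_a^2-k_a)/2}$, which does
appear in the cycle index in its Lemma 5.6(iii). Without this factor
the formula gives $3$ for $n=4$, in place of the tabulated value $5$.
Table~\ref{tab_five} works out the case $n=5$, where $a(5)=c(5)=3$;
the totals agree with those in~\cite{DM12}.

\begin{table}[ht]
{\small
\caption{\label{tab_five}The formulae for order $5$}
\begin{tabular}{lrrrrr}
\toprule
$(p,q)$ & $(5,2)$ & $(4,1)$ & $(5,3)$ & $(4,2)$ & total for $n=5$\\
sign & $+$ & $-$ & $+$ & $-$ & \\
\midrule
$N$ & 104 & 1 & 25 & 10 & 118\\
$L$ & 74 & 1 & 20 & 9 & 84\\
$D$ & 44 & 1 & 15 & 8 & 50\\
$K$ & 20 & 1 & 10 & 6 & 23\\
\bottomrule
\end{tabular}
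}
\end{table}

\section{Construction of semigroups from tables}
\label{sec_constr}

Let $\C(p,q)$ be the class of semigroups $S$ such that
\[
|S^3|=1,\qquad |S\setminus S^2|=p-q,\qquad |S|\leq p.
\]
We shall see that $N(p,q)$, $L(p,q)$, and $K(p,q)$ themselves count
members of this class.

Fix disjoint sets $A$ and $B$ with $|A|=p-q$ and $|B|=q$, and an
element $0\in B$. A \emph{table} is any function
$\psi:A\times A\to B$, and the elements of $A\times A$ are its
\emph{cells}. On the set $S_\psi=A\cup\im\psi\cup\{0\}$ define
\[
xy=\begin{cases}\psi(x,y)&\text{if }x,y\in A,\\
0&\text{otherwise.}\end{cases}
\]
This is the construction of~\cite{KRS76,DM12}, except that unused
non-zero elements of $B$ are left out. All products lie in $B$, so
$(xy)z=0=x(yz)$. Moreover $S_\psi\setminus S_\psi^2=A$, and hence
$S_\psi\in\C(p,q)$.

Let $G$ be the group of pairs $(\sigma,\tau)$, where $\sigma$ is a
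permutation of $A$ and $\tau$ is a permutation of $B$ fixing $0$. It
acts on tables: $(\sigma,\tau)$ sends $\psi$ to the table $\chi$ given
by
\begin{equation}\label{eq_action}
\chi(\sigma x,\sigma y)=\tau\psi(x,y)\qquad(x,y\in A).
\end{equation}
The next lemma is a version of \cite[Lemmas 6.1 and 6.2]{DM12} and
\cite[Section 4]{DFM24} in which the order of the semigroup may vary.
It uses the familiar idea that a function, taken up to renaming its
values, does not record the values it omits.

\begin{lemma}\label{lem_tables}
The map $\psi\mapsto S_\psi$ induces a bijection from the orbits of
$G$ on tables to the isomorphism classes in $\C(p,q)$.
\end{lemma}

\begin{proof}
Let $S\in\C(p,q)$. The element of $S^3$ is a zero, since $S^3$ is an
ideal, and $|S^2|\leq q$. Rename the elements so that
$S\setminus S^2=A$, $S^2\subseteq B$, and the zero is $0$. A product
with a factor in $S^2$ lies in $S^3=\{0\}$. So $S=S_\psi$, where
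$\psi$ is the restriction of the multiplication to $A\times A$.

If \eqref{eq_action} holds, then $\sigma\cup\tau$ restricts to an
isomorphism $S_\psi\to S_\chi$. Conversely, such an isomorphism fixes
$0$ and maps $S_\psi^2$ onto $S_\chi^2$. It therefore consists of a
permutation $\sigma$ of $A$ and a bijection between two subsets of
$B$. Any extension of this bijection to a permutation $\tau$ of $B$
satisfies~\eqref{eq_action}.
\end{proof}

\section{Weights and periods of cells}
\label{sec_cells}

The \emph{period} of a point under a permutation is the length of the
cycle containing it. Fix $(\sigma,\tau)\in G$, and let $k\vdash p-q$
and $j\vdash q-1$ be the cycle types of $\sigma$ on $A$ and of $\tau$
on $B\setminus\{0\}$. Then $\tau^t$ has exactly $f_j(t)$ fixed points
in $B$. Define the \emph{weight} of a point of period $t$ to be the
positive real number
\[
w(t)=f_j(t)^{1/t}.
\]
The following lemma is the standard count behind~\cite{Bru59,HP66a},
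with the factor belonging to each cycle shared equally among its
points.

\begin{lemma}\label{lem_weights}
If $\theta$ is a permutation of a finite set $X$, then the number of
functions $\psi:X\to B$ with $\psi\theta=\tau\psi$ is the product of
the weights, under $\theta$, of all points of $X$.
\end{lemma}

\begin{proof}
The condition can be imposed on each cycle of $\theta$ separately. On
a cycle of length $t$ through $x$ it says that
$\psi(\theta^ix)=\tau^i\psi(x)$ for all $i\geq0$. This determines
$\psi$ on the cycle from $\psi(x)$, and is consistent precisely when
$\tau^t$ fixes $\psi(x)$. So the cycle allows $f_j(t)=w(t)^t$ choices.
\end{proof}

Thus we need only know periods, and never which cells share a cycle.
For $x\in A$ of period $a$ under $\sigma$, put
\[
h=\lcm(2,a)/2\qquad\text{and}\qquad x'=\sigma^hx .
\]
For odd $a$ we have $h=a$ and $x'=x$. For even $a$ we have $h=a/2$,
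and $x'$ is the point opposite $x$ in its cycle.

\begin{lemma}\label{lem_periods}
Let $x,y\in A$ have periods $a,b$ under $\sigma$, and let $h$ and $x'$
be as above. Then:
\begin{enumerate}
\item[(i)] under $(u,v)\mapsto(\sigma u,\sigma v)$, the period of
$(x,y)$ is $\lcm(a,b)$;
\item[(ii)] under $(u,v)\mapsto(\sigma v,\sigma u)$, the period of
$(x,y)$ is $h$ if $y=x'$ and $h$ is odd, and is $\lcm(2,a,b)$
otherwise;
\item[(iii)] under $\{u,v\}\mapsto\{\sigma u,\sigma v\}$, the period
of $\{x,y\}$ is $h$ if $y=x'$, and is $\lcm(a,b)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The power $\sigma^t$ fixes both $x$ and $y$ exactly when
$\lcm(a,b)\mid t$, which gives (i). It swaps them, in the sense that
$\sigma^tx=y$ and $\sigma^ty=x$, exactly when $y=\sigma^tx$ and
$a\mid 2t$. The last condition means $h\mid t$. So in a swap $y=x'$ if
$t/h$ is odd, and $y=x$ if $t/h$ is even.

{\bf (ii).} The cell returns at an even time $t$ when $\sigma^t$ fixes
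$x$ and $y$, and this first happens at $t=\lcm(2,a,b)$. It returns at
an odd time $t$ when $\sigma^t$ swaps them. This is possible only if
$h$ is odd and $y=x'$, and then it first happens at
$t=h<\lcm(2,a,b)$.

{\bf (iii).} The set returns when $\sigma^t$ fixes or swaps $x$ and
$y$. If $y=x'$, both alternatives require $h\mid t$, and $\sigma^h$ is
a swap. If $y\neq x'$, a swap requires $y=x$, and so fixes both
points.
\end{proof}

\section{Proofs of the main theorems}
\label{sec_proof}

The orbit-counting lemma says that the number of orbits of a finite
group on a finite set is the average number of fixed points of its
elements. The proportion of elements of $G$ with cycle types $k$ and
$j$ is $1/(z_jz_k)$. So each of the double sums \eqref{eq_N},
\eqref{eq_D}, and \eqref{eq_K} is the average over $G$ of the product
displayed in it.

\begin{lemma}\label{lem_count}
The class $\C(p,q)$ contains:
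\begin{enumerate}
\item[(i)] $N(p,q)$ semigroups up to isomorphism;
\item[(ii)] $L(p,q)$ semigroups up to isomorphism or anti-isomorphism;
\item[(iii)] $K(p,q)$ commutative semigroups up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part Lemma~\ref{lem_tables} reduces the problem to counting
orbits. The fixed points are counted by Lemma~\ref{lem_weights}, using
the corresponding part of Lemma~\ref{lem_periods}.

{\bf (i).} A table is fixed by $(\sigma,\tau)$ when
$\psi(\sigma x,\sigma y)=\tau\psi(x,y)$ for all $x,y$. There are
$ak_a\cdot bk_b$ cells whose coordinates have periods $a$ and $b$, and
each has weight $w(\lcm(a,b))$. As $ab/\lcm(a,b)=\gcd(a,b)$, the
product of all the weights is the product in~\eqref{eq_N}.

{\bf (ii).} Transposing $\psi$ replaces $S_\psi$ by its dual and
commutes with the action of $G$. So we count the orbits of
$G\times C_2$, where $C_2$ acts by transposition. By (i), the elements
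of $G$ fix $N(p,q)$ tables on average. It remains to show that the
other half of the group fixes $D(p,q)$ tables on average.

The composite of $(\sigma,\tau)$ with transposition fixes $\psi$ when
$\psi(\sigma y,\sigma x)=\tau\psi(x,y)$ for all $x,y$. Divide the
cells into blocks $U\times V$, where $U$ and $V$ are cycles of
$\sigma$, of lengths $a$ and $b$ say. If $U\neq V$, the weights in the
block multiply to $w(\lcm(2,a,b))^{ab}=P_{a,b}$. If $U=V$, the block
contains $a$ cells $(x,x')$, and its weights multiply to
\[
w(h)^a\,w(2h)^{a^2-a}\quad\text{if $h$ is odd},
\qquad\qquad
w(a)^{a^2}\quad\text{if $h$ is even}.
\]
Substituting $h=a$ for odd $a$ and $h=a/2$ for even $a$ gives $Q_a$.
There are $k_a$ blocks with $U=V$ of length $a$, a further $k_a^2-k_a$
with both lengths $a$, and $2k_ak_b$ with lengths $a>b$ in either
order. We obtain the product in~\eqref{eq_D}.

{\bf (iii).} The semigroup $S_\psi$ is commutative exactly when $\psi$
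is symmetric, that is, a function of the set $\{x,y\}$, where $x=y$ is
allowed. Such a function is fixed by $(\sigma,\tau)$ when
$\psi\{\sigma x,\sigma y\}=\tau\psi\{x,y\}$ for all $x,y$. Two
distinct cycles of lengths $a$ and $b$ give $ab$ sets meeting both,
whose weights multiply to $f_j(\lcm(a,b))^{\gcd(a,b)}$. One cycle of
length $a$ contains $a(a+1)/2$ sets. All of them have period $a$,
except that for even $a$ the $a/2$ sets $\{x,x'\}$ have period $a/2$.
Their weights therefore multiply to $w(a)^{a(a+1)/2}$ for odd $a$ and
to $w(a/2)^{a/2}w(a)^{a^2/2}$ for even $a$, which is $R_a$ in both
cases. Multiplying over all cycles and all unordered pairs of distinct
cycles gives the product in~\eqref{eq_K}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_iso}, \ref{thm_equi},
and~\ref{thm_comm}]
Let $2\leq m<n$. The classes $\C(n,m)$ and $\C(n-1,m-1)$ both
prescribe $|S\setminus S^2|=n-m$, and differ only in allowing order at
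most $n$ or at most $n-1$. Their difference therefore consists of the
nilpotent semigroups of degree $3$ with $|S|=n$ and $|S^2|=m$. By
Lemma~\ref{lem_count}, the $m$th summand in each theorem counts the
relevant classes of these semigroups.

Finally, let $S$ be any nilpotent semigroup of degree $3$ and order
$n$, and put $m=|S^2|\geq2$. Each non-zero element of $S^2$ is a
product of two elements of $S\setminus S^2$. Hence $m-1\leq(n-m)^2$,
and $m-1\leq(n-m)(n-m+1)/2$ if $S$ is commutative. These inequalities
rearrange to
\[
n-3/4\leq(n-m+1/2)^2
\qquad\text{and}\qquad
2n+1/4\leq(n-m+3/2)^2,
\]
that is, to $m\leq a(n)$ and $m\leq c(n)$. So the sums cover every
value of $m$ that occurs.
\end{proof}

\end{document}
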